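\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Spl}{\operatorname{Spl}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fF}{\mathfrak{F}}

\title[Special Ulrich bundles from a split bundle]{Special Ulrich bundles on regular surfaces\\ from a split bundle}
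\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of G. Casnati's theorem on special Ulrich bundles of rank $2$ on a regular surface $S$ with $p_g(S)\ge1$, polarized by a non--special line bundle $\cO_S(h_S)$. We modify $\cO_S(K_S)\oplus\cO_S(h_S)$ at general points and deform the resulting sheaf once. The proof always gives $\mu$--stable bundles, and it shows that the numerical hypotheses of the original statement and its hypothesis on rational curves can be dropped.
\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic $0$. A {\sl surface} is a smooth, integral, projective scheme $S$ of dimension $2$, and $K_S$ denotes a canonical divisor. Fix a very ample line bundle $\cO_S(h_S)$. A sheaf is {\sl acyclic} if all its cohomology groups vanish, and a vector bundle $\cE$ on $S$ is {\sl Ulrich} if $\cE(-h_S)$ and $\cE(-2h_S)$ are acyclic.

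Eisenbud, Schreyer and Weyman asked in \cite{ESW} whether Ulrich sheaves always exist, and how small their rank can be: see \cite{Bea} for a survey. Polarized surfaces without Ulrich bundles appear in the recent preprint \cite{An}. On the other hand, Ulrich bundles of rank $2$ exist for all large multiples of a given polarization \cite{CoHu}, for non--special polarizations when $p_g(S)=q(S)=0$ \cite{Cs1} (see also \cite{AC}), and on all $K3$ surfaces \cite{Fa}. This note concerns Casnati's extension \cite{Cs2} of the last result to regular surfaces with $p_g(S)\ge1$.

We need some notation for the statement. The line bundle $\cO_S(h_S)$ is {\sl non--special} when $h^1\big(S,\cO_S(h_S)\big)=0$. A rank $2$ Ulrich bundle is {\sl special} when its Chern classes are
$$
c_1^{sp}:=3h_S+K_S,\qquad c_2^{sp}:=\frac{5h_S^2+3h_SK_S}2+2\chi(\cO_S);
$$
the value of $c_2$ follows from that of $c_1$ by Riemann--Roch. We write $\Spl_S(r;c_1,c_2)$ for the moduli space of simple torsion--free sheaves of rank $r$ with the given Chern classes \cite{AK}. The sheaves which are $\mu$--stable with respect to $\cO_S(h_S)$ form an open subset $M_S(r;c_1,c_2)$.

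\begin{theorem}
\label{tMain}
Suppose that the surface $S$ has $q(S)=0$ and $p_g(S)\ge1$, that $\cO_S(h_S)$ is very ample and non--special, and that $h^0\big(S,\cO_S(2K_S-h_S)\big)=0$.

Then there is a $\mu$--stable, hence simple, special Ulrich bundle $\cE$ of rank $2$ on $S$ with $\dim\Ext^2_S\big(\cE,\cE\big)=p_g(S)$.

Both $\Spl_S(2;c_1^{sp},c_2^{sp})$ and $M_S(2;c_1^{sp},c_2^{sp})$ are smooth at $[\cE]$, and their unique component through $[\cE]$ has dimension $h_S^2-K_S^2+5\chi(\cO_S)$.
\end{theorem}

This contains \cite[Theorem 1.1]{Cs2}. There the existence of $\cE$ requires in addition $h_S^2+4\ge h_SK_S$, while its $\mu$--stability requires $h_S^2>h_SK_S$ and the density of the complement of the smooth rational curves in $S$.

The proof in \cite{Cs2} follows Faenzi's argument in \cite{Fa}, as does Lopez's treatment of irregular surfaces in \cite{Lo}. One first builds a bundle with $p_g(S)$ sections by the Serre construction. The sections are then removed one at a time, by modifying the bundle at a point and applying a smoothing theorem of Artamkin \cite{Ar2}. Stability comes from a genus estimate for curves through the points used in the Serre construction.

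We start instead from the split bundle $\cV:=\cO_S(K_S)\oplus\cO_S(h_S)$. Imposing one general linear condition at each of $h^0\big(S,\cV\big)+1$ general points gives a subsheaf $\cG$ with $\chi(\cG)=0$. The main observation is that, modulo multiplication by canonical forms, {\sl the maps $\cG\to\cG(K_S)$ are just the sections of $\cG$}. So the absence of sections, which the Ulrich condition demands anyway, makes $\cG$ simple and unobstructed. Since any one of the points can be spared, $\cG$ also deforms to a vector bundle, whose twist by $\cO_S(h_S)$ is Ulrich by Serre duality. Stability holds because no Ulrich line bundle has a non--zero map to $\cV(h_S)$. Thus the Serre construction, the induction and the study of curves all disappear. Apart from textbook material, the only result used without proof is Mukai's smoothness criterion, which is needed in \cite{Cs2} too.

Several ingredients come from earlier work. Obtaining Ulrich bundles by a modification at a point followed by a deformation is the idea of \cite{Fa}, where semicontinuity is also used to exclude Ulrich subsheaves. Artamkin \cite{Ar2} constructed stable bundles with $c_1=0$ by smoothing subsheaves of finite colength in a trivial bundle. Our smoothing step is an instance of his method, proved here directly. The spare point plays the role of the Cayley--Bacharach condition in \cite{Bea,Cs1,Cs2,Fa}.

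Section \ref{sGeneral} collects known facts. We construct $\cG$ in Section \ref{sStart}, smooth it in Section \ref{sStep}, and prove Theorem \ref{tMain} in Section \ref{sMain}. Section \ref{sExample} shows that the discarded inequalities do not follow from the remaining hypotheses.

\section{Some known facts}
\label{sGeneral}
We use Serre duality for coherent sheaves on $S$ in the functorial form
\begin{equation}
\label{Serre}
\Ext^2_S\big(\cH,\cG\big)\cong\Hom_S\big(\cG,\cH(K_S)\big)^\vee.
\end{equation}

\begin{theorem}[Mukai]
\label{tMukai}
Let $\cG$ be a simple torsion--free sheaf on a surface $S$ with $q(S)=0$. If $\dim\Ext^2_S\big(\cG,\cG\big)=p_g(S)$, then the moduli space of simple sheaves is smooth at $[\cG]$.
\end{theorem}
\begin{proof}
This is \cite[Theorem 0.3]{Muk}; see also \cite{Ar1}.
\end{proof}

The moduli space carries a universal sheaf \'etale locally \cite{AK}. In the situation of Theorem \ref{tMukai} we therefore get a flat family $\fF$ of simple torsion--free sheaves over a smooth irreducible variety $B$, \'etale over the moduli space, and a point $0\in B$ with $\fF_0\cong\cG$. We call it a {\sl universal deformation} of $\cG$. The Kodaira--Spencer map identifies $T_bB$ with $\Ext^1_S\big(\fF_b,\fF_b\big)$ for each $b\in B$. The line bundle $\det(\fF_b)$ does not depend on $b$, because $q(S)=0$.

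The first assertion below is a case of \cite[Theorem 2.9]{CH}, and the second is a standard consequence of the Hodge index theorem. We include the short proofs.

\begin{lemma}
\label{lLine}
Let $\cO_S(h_S)$ be very ample on a surface $S$ with $q(S)=0$.
\begin{enumerate}
\item A rank $2$ Ulrich bundle $\cE$ which is not $\mu$--stable contains an Ulrich line bundle.
\item There are only finitely many Ulrich line bundles on $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The bundle $\cF:=\cE(-h_S)$ contains a line bundle $\cM$ with $\mu(\cM)\ge\mu(\cF)$ and torsion--free quotient $\cQ$. Let $C\in\vert h_S\vert$ be general. As $\cF\vert_C$ is acyclic, its subsheaf $\cM\vert_C$ has no sections and $\chi(\cM\vert_C)\ge\chi(\cF\vert_C)/2=0$. Hence $\cM\vert_C$ is acyclic, and so are $\cQ\vert_C$ and the Serre dual $\cM^\vee(K_S+h_S)\vert_C$. Since $C$ is general, $\cQ$ and $\cM^\vee(K_S+h_S)$ have no sections, which gives $h^1\big(S,\cM\big)=h^2\big(S,\cM(-h_S)\big)=0$. Moreover $h^0\big(S,\cM\big)=0$, and $\cM$ and $\cM(-h_S)$ have the same cohomology because $\cM\vert_C$ is acyclic. So $\cM(h_S)\subseteq\cE$ is Ulrich.

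(2) Let $\cL$ be an Ulrich line bundle and put $D:=2c_1(\cL)-3h_S-K_S$. By Riemann--Roch, the equalities $\chi(\cL(-h_S))=\chi(\cL(-2h_S))=0$ read
$$
(D+h_S)^2=(D-h_S)^2=K_S^2-8\chi(\cO_S).
$$
Thus $Dh_S=0$ and $D^2$ is independent of $\cL$. As $q(S)=0$, the group $\Pic(S)$ is finitely generated, and the intersection form is negative definite on $h_S^\perp$ modulo torsion. This leaves finitely many possibilities for $D$, hence for $\cL$.
\end{proof}

\section{The starting sheaf}
\label{sStart}
The hypotheses of Theorem \ref{tMain} are in force until the end of Section \ref{sMain}. Put
$$
\cV:=\cO_S(K_S)\oplus\cO_S(h_S),
$$
and let $\pi\colon\cV\to\cO_S(K_S)$ be the projection. Since $p_g(S)\ge1$, we have
$$
h^2\big(S,\cO_S(h_S)\big)=h^0\big(S,\cO_S(K_S-h_S)\big)\le h^0\big(S,\cO_S(2K_S-h_S)\big)=0.
$$
Therefore $h^2\big(S,\cV\big)=1$. By hypothesis $h^1\big(S,\cV\big)=0$, so
\begin{equation}
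\label{Number}
n:=h^0\big(S,\cV\big)+1=\chi(\cV)=\frac{h_S^2-h_SK_S}2+2\chi(\cO_S).
\end{equation}

\begin{construction}
\label{conG}
Let $P$ be the irreducible variety of pairs $(p,\ell)$, where $p\in S$ and $\ell$ is a one--dimensional subspace of the fibre of $\cV$ at $p$ with $\pi(\ell)\ne0$. Choose $n$ general pairs $(p_1,\ell_1),\dots,(p_n,\ell_n)$; in particular the points $p_j$ are distinct.

Let $\cG\subseteq\cV$ be the sheaf of local sections $v$ with $v(p_j)\in\ell_j$ for all $j$. Define $\cH_i\subseteq\cV$ in the same way, but omitting the condition at $p_i$. Then $\cH_i$ is locally free at $p_i$, and there is an exact sequence
\begin{equation}
\label{seqPoint}
0\longrightarrow\cG\longrightarrow\cH_i\longrightarrow\cO_{p_i}\longrightarrow0.
\end{equation}
As $\cG$ has colength $n$ in $\cV$,
\begin{equation}
\label{Chern}
c_1(\cG)=h_S+K_S,\qquad c_2(\cG)=h_SK_S+n,\qquad\chi(\cG)=0.
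\end{equation}
\end{construction}

A given non--zero section $s$ of $\cV$ satisfies $s(p)\notin\ell$ for general $(p,\ell)\in P$. So we can choose $n-1=h^0\big(S,\cV\big)$ pairs, one after the other, whose conditions leave no non--zero section. This property is open in $P^{n-1}$, hence it holds for any $n-1$ of our $n$ general pairs. In other words,
\begin{equation}
\label{Vanishing}
h^0\big(S,\cG\big)=h^0\big(S,\cH_i\big)=0,\qquad i=1,\dots,n.
\end{equation}

\begin{proposition}
\label{pKey}
For each $i$ the natural inclusions
$$
H^0\big(S,\cO_S(K_S)\big)\subseteq\Hom_S\big(\cG,\cG(K_S)\big)\subseteq\Hom_S\big(\cG,\cH_i(K_S)\big)
$$
are equalities. In particular, $\cG$ is simple and $\dim\Ext^2_S\big(\cG,\cG\big)=p_g(S)$.
\end{proposition}
\begin{proof}
Let $f\colon\cG\to\cH_i(K_S)$ be a morphism. Both $\cG$ and $\cH_i$ agree with $\cV$ outside a finite set, so $f$ extends to a map $\cV\to\cV(K_S)$. Its component $\cO_S(h_S)\to\cO_S(2K_S)$ is zero by hypothesis, and its component $\cO_S(h_S)\to\cO_S(h_S+K_S)$ is multiplication by some $\sigma\in H^0\big(S,\cO_S(K_S)\big)$. After subtracting $\sigma\cdot\mathrm{id}$ we may assume that $f$ vanishes on $\cO_S(h_S)=\ker(\pi)$. Then
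$$
f(v)=s\otimes\pi(v)\qquad\text{for some }s\in H^0\big(S,\cV\big).
$$
For $j\ne i$, take a local section $v$ of $\cG$ such that $v(p_j)$ spans $\ell_j$. Then $\pi(v)$ generates $\cO_S(K_S)$ at $p_j$. Since $f(v)$ lies in $\cH_i(K_S)$, we get $s(p_j)\in\ell_j$. Hence $s\in H^0\big(S,\cH_i\big)=0$, which proves the equalities.

The value of $\dim\Ext_S^2\big(\cG,\cG\big)$ now follows from \eqref{Serre}. Finally, the product of an endomorphism of $\cG$ with a non--zero canonical form is again a canonical form, so the endomorphism is multiplication by a rational function. Thus $\Hom_S\big(\cG,\cG\big)$ is a finite--dimensional subalgebra of the field $k(S)$, and it equals $k$.
\end{proof}

\section{The smoothing step}
\label{sStep}
By Proposition \ref{pKey} and Theorem \ref{tMukai}, the sheaf $\cG$ has a universal deformation $\fF$ over a smooth irreducible base $B$. We look for a direction in $B$ along which all the singularities of $\cG$ disappear.

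Fix $p=p_i$, let $x,y$ generate the maximal ideal of $A:=\cO_{S,p}$, and let $G$ be the stalk of $\cG$ at $p$. Choose a local basis $e_1,e_2$ of $\cV$ with $e_2(p)\in\ell_i$. The generators $g_1:=ye_1$, $g_2:=-xe_1$, $g_3:=e_2$ of $G$ give a resolution
\begin{equation}
\label{seqLocal}
0\longrightarrow A\xrightarrow{(x,y,0)}A^{\oplus3}\longrightarrow G\longrightarrow0.
\end{equation}
Hence $\Ext^1_A(G,G)=G/(x,y)G$ has basis $g_1,g_2,g_3$ over $k$. Localizing at $p_i$ and taking the coefficient of $g_3$ defines a linear form
$$
\lambda_i\colon\Ext^1_S\big(\cG,\cG\big)\longrightarrow k.
$$

\begin{lemma}
\label{lNonZero}
Each $\lambda_i$ is non--zero.
\end{lemma}
\begin{proof}
The connecting maps of Sequence \eqref{seqPoint} and of its stalk at $p=p_i$ form a commutative square
$$
\begin{CD}
\Ext^1_S\big(\cG,\cG\big)@>\delta>>\Ext^2_S\big(\cO_p,\cG\big)\\
@VVV @VVV\\
\Ext^1_A(G,G)@>>>\Ext^2_A(k,G).
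\end{CD}
$$
The right arrow is bijective because $\cO_p$ is supported at $p$, and the bottom one is bijective because $\cH_i$ is free at $p$. The map following $\delta$ in the long exact sequence is $\Ext^2_S\big(\cH_i,\cG\big)\to\Ext^2_S\big(\cG,\cG\big)$. By \eqref{Serre} it is the transpose of the second inclusion in Proposition \ref{pKey}, so it is bijective. Thus $\delta$ is surjective, and so is the left arrow.
\end{proof}

\begin{proposition}
\label{pSmoothing}
The sheaf $\fF_b$ is locally free for general $b\in B$.
\end{proposition}
\begin{proof}
Local freeness is an open condition on $b$, so it is enough to find one such point. By Lemma \ref{lNonZero} there is $\xi\in\Ext^1_S\big(\cG,\cG\big)=T_0B$ with $\lambda_i(\xi)\ne0$ for all $i$. As $B$ is smooth, it contains a smooth, irreducible, locally closed curve $T$ through $0$ tangent to $\xi$. Let $t$ be a local parameter on $T$ at $0$ with $dt(\xi)=1$, and let $\Sigma\subseteq S\times T$ be the closed set where $\fF\vert_{S\times T}$ is not locally free. By flatness, $\Sigma$ meets $S\times\{0\}$ only at the points $(p_i,0)$.

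We claim that these points are isolated in $\Sigma$. Let $R$ be the local ring of $S\times T$ at $(p_i,0)$ and $M$ the stalk of $\fF\vert_{S\times T}$ there. By flatness and Nakayama's lemma the presentation \eqref{seqLocal} lifts: $M$ is generated by lifts $m_1,m_2,m_3$ of $g_1,g_2,g_3$, subject to a single relation
$$
(x+ta_1)m_1+(y+ta_2)m_2+ta_3m_3=0,\qquad a_1,a_2,a_3\in R.
$$
The localization of $\xi$ is the class of the extension of $A$--modules
$$
0\longrightarrow G\stackrel{t}{\longrightarrow}M/t^2M\longrightarrow G\longrightarrow0.
$$
Since $xm_1+ym_2=-t\sum_j a_jm_j$, this class is $\sum_ja_j(p_i,0)g_j$ up to sign. Thus $\lambda_i(\xi)\ne0$ says that $a_3$ is a unit. The three coefficients of the relation then generate the maximal ideal $(x,y,t)$ of $R$. So $M$ is locally free away from the closed point, as claimed.

Removing the points $(p_i,0)$ from $\Sigma$ therefore leaves a closed set. As $S$ is projective, its image in $T$ is closed; it misses $0$, so it is finite. Hence $\fF_b$ is locally free for all but finitely many $b\in T$.
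\end{proof}

\section{The proof of Theorem \ref{tMain}}
\label{sMain}
Let $b\in B$ be general, and put $\cF:=\fF_b$ and $\cE:=\cF(h_S)$. We show that $\cE$ has the required properties.

\begin{proof}[Proof of Theorem \ref{tMain}]
By Proposition \ref{pSmoothing} and \eqref{Chern}, $\cF$ is a vector bundle of rank $2$ with determinant $\cO_S(h_S+K_S)$ and $\chi(\cF)=0$. By \eqref{Vanishing} and semicontinuity it has no sections. Since $\cF^\vee(K_S)\cong\cF(-h_S)$, Serre duality gives
$$
h^j\big(S,\cF(-h_S)\big)=h^{2-j}\big(S,\cF\big),\qquad j=0,1,2.
$$
For $j=0$ we obtain $h^2\big(S,\cF\big)=0$. As $\chi(\cF)=0$, the bundle $\cF$ is acyclic, and then so is $\cF(-h_S)$. Thus $\cE$ is a special Ulrich bundle.

Next let $\cL$ be an Ulrich line bundle. Since $\cO_S(h_S)$ and $\cO_S(K_S)$ have non--zero sections, there are inclusions
$$
\cG(h_S)\subseteq\cO_S(K_S+h_S)\oplus\cO_S(2h_S)\subseteq\cO_S(K_S+2h_S)^{\oplus2}.
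$$
But $\Hom_S\big(\cL,\cO_S(K_S+2h_S)\big)$ is dual to $H^2\big(S,\cL(-2h_S)\big)=0$. Therefore $h^0\big(S,\cL^\vee\otimes\cG(h_S)\big)=0$. By Lemma \ref{lLine} (2) there are finitely many such $\cL$, so by semicontinuity none of them has a non--zero map to $\cE$. Hence $\cE$ is $\mu$--stable by Lemma \ref{lLine} (1).

Finally, the family $\fF(h_S)$ makes $B$ \'etale over $\Spl_S(2;c_1^{sp},c_2^{sp})$. This space and its open subset $M_S(2;c_1^{sp},c_2^{sp})$ are thus smooth of dimension $\dim(B)$ at $[\cE]$, and in particular they have only one component through $[\cE]$. For every $u\in B$ the sheaf $\fF_u$ is simple and $\dim\Ext_S^1\big(\fF_u,\fF_u\big)=\dim(B)$. Riemann--Roch, \eqref{Number} and \eqref{Chern} then give
\begin{align*}
1-\dim(B)+\dim\Ext^2_S\big(\fF_u,\fF_u\big)&=4\chi(\cO_S)+c_1(\cG)^2-4c_2(\cG)\\
&=K_S^2-h_S^2-4\chi(\cO_S).
\end{align*}
So $\dim\Ext^2_S\big(\fF_u,\fF_u\big)$ does not depend on $u$, and it equals $p_g(S)$ at $u=0$ by Proposition \ref{pKey}. We conclude that $\dim\Ext^2_S\big(\cE,\cE\big)=p_g(S)$ and, since $1+p_g(S)=\chi(\cO_S)$, that $\dim(B)=h_S^2-K_S^2+5\chi(\cO_S)$.
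\end{proof}

\section{An example}
\label{sExample}
Theorem \ref{tMain} applies to polarized surfaces outside the range of \cite[Theorem 1.1]{Cs2}.

\begin{example}
Let $S\subseteq\bP^1\times\bP^2$ be a smooth divisor of bidegree $(a,3)$ with $a\ge2$, and take $\cO_S(h_S):=\cO_S(1,1)$. By adjunction $\cO_S(K_S)\cong\cO_S(a-2,0)$. The restriction sequence and the K\"unneth formula give $q(S)=0$, $p_g(S)=a-1$ and $h^1\big(S,\cO_S(h_S)\big)=0$. The divisor $2K_S-h_S$ has degree $-3$ on the fibres of $S\to\bP^1$, so $h^0\big(S,\cO_S(2K_S-h_S)\big)=0$.

Hence, for every $a\ge2$, the surface $S$ carries a family of dimension $6a+6$ of $\mu$--stable special Ulrich bundles of rank $2$. Here $h_S^2=a+6$ and $h_SK_S=3a-6$. So the inequality $h_S^2>h_SK_S$ fails for $a\ge6$, and $h_S^2+4\ge h_SK_S$ fails for $a\ge9$.
\end{example}

\end{document}
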